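# Size-independent operating temperature of Quantum Cellular Automaton wires and circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermal equilibrium of Quantum Cellular Automaton (QCA) circuits, keeping the Coulomb interaction between all pairs of cells. The maximum operating temperature of a binary wire is known to vanish as the inverse logarithm of its length. For two-state cells we prove that the best wire of length $L$ with $w$ cells per unit length operates up to a temperature of order $\min(1,w/\ln L)$. We then show that every Boolean circuit can be laid out in the plane, with polynomially many identical cells, so that it works below a temperature that does not depend on the circuit. With six-state cells, the operating temperature of these layouts decreases no faster than the inverse of a triple logarithm of their size.

## I. Introduction

In the QCA scheme of Lent and coworkers [1], a bit is stored by two electrons that share four dots at the corners of a square and settle on one of its diagonals. Cells communicate only through their electrostatic fields. The inputs are imposed by driver cells, whose state is fixed externally, and the result is read from an output cell once the array has relaxed. This is known as ground state computation.

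At finite temperature the output is correct only with some probability $P_{\rm clo}$. After the entropy estimate of Ref. [2], Ungarelli, Francaviglia, Macucci and Iannaccone [3] computed $P_{\rm clo}$ for short chains of six-state cells. For a chain of $N$ two-state cells with nearest-neighbor coupling and energy splitting $\Delta E$, they obtained

$$P_{\rm clo}=\tfrac12\left[1+\tanh^{N-1}(\Delta E/2kT)\right],$$

so that the maximum operating temperature falls as $\Delta E/(k\ln N)$. Molecular wires and gates were treated along similar lines in Ref. [4]. Arrays several cells wide have been proposed as a protection against defects [5], and the correlation length of a nearest-neighbor Ising strip is known to grow exponentially with its width [6].

General circuits have been studied in more abstract models. They can be encoded in the ground states of planar Ising systems [7,8], and in a vertex model that works at a temperature inversely logarithmic in its size [9]. Crosson, Bacon and Brown [10] reached a size-independent temperature by placing many-body terms on the graph of a redundant circuit. A recent preprint [11] encodes circuits in Ising models of bounded degree at fixed temperature. In these works the Hamiltonian is chosen term by term. In a QCA array we choose only where the cells go, and every pair then interacts, with a sign that depends on direction. To our knowledge, no size-independent operating temperature has been established for such circuits.

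Wide wires alone do not settle the question, because in equilibrium a gate acts back on its inputs. If the free energy of a gate depends on its logic state, the contributions of many downstream gates can add up and pay for an upstream error. We cancel this dependence, entropy included, by building all gates from copies of a single junction.

We obtain three results. Here $d$ is the cell spacing and $J_0$, defined in Sec. II, is the coupling between adjacent cells.

(i) Consider all planar layouts of at most $w(L+1)$ two-state cells, $w\ge1$, with one driver and an output at distance $Ld$. For large $L$, the highest temperature at which one of them reaches a prescribed $P_{\rm clo}\in(1/2,1)$ obeys

$$c\,J_0\min\left(1,\frac{w}{\ln L}\right)\le kT_{\max}\le C\,J_0\min\left(1,\frac{w}{\ln L}\right),\tag{1}$$

with positive constants $c$ and $C$ independent of $L$ and $w$.

(ii) There is a $T_0>0$, depending only on the cell and its spacing, with the following property. Every Boolean circuit drawn on a grid with area $A$ has a planar layout of $O(A^{4/3}\ln^3A)$ two-state cells in which, for every input and at every output,

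$$1-P_{\rm clo}\le e^{-J_0/(10kT)}\qquad\text{for all }T\le T_0.\tag{2}$$

A circuit with $m$ gates and inputs has $A=O(m^2)$. Each input is applied through $O(\ln A)$ drivers.

(iii) With six-state cells, Eq. (2) holds for layouts of $O(A^2\ln^5A)$ cells, provided that in addition $kT$ is below a constant times $1/\ln\ln\ln A$. The same is true for wires of logarithmic width, with $L$ in place of $A$.

In Sec. II we present the model and two estimates used throughout. Wires are treated in Sec. III. The circuit layout is described in Sec. IV and its thermal behavior is derived in Sec. V. Six-state cells are considered in Sec. VI.

## II. Model

We adopt the semiclassical cell of Ref. [3]. Its dots, labeled by $\xi,\eta=\pm1$, lie at $(\xi a/2,\eta a/2)$ from the center. Including the neutralizing background, the six states have the charge patterns

$$\sigma\xi\eta\,e/2,\qquad\sigma\xi\,e/2,\qquad\sigma\eta\,e/2,\qquad\sigma=\pm1.\tag{3}$$

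The first pattern gives the two logic states, which are quadrupoles. The other two give the four $X$ states, which are dipoles. Until Sec. VI we keep only the logic states.

Our layouts are subsets of a square lattice of spacing $d=Ra$. We measure lengths in units of $d$ and energies in units of

$$J_0=\frac{3e^2}{4\pi\epsilon_0\epsilon_r\,aR^5},$$

and we set $\beta=J_0/kT$. Summing the sixteen Coulomb terms between two cells gives $H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j$. For a displacement $(x,y)$ of length $r$,

$$J(x,y)=-\frac{R^4}{12}\,\delta_x^2\delta_y^2\,\frac1r=\frac1{r^5}\left(1-\frac{35}{4}\frac{x^2y^2}{r^4}\right)+O(R^{-2}r^{-7}),\tag{4}$$

where $\delta_x^2$ and $\delta_y^2$ are central second differences with step $1/R$. We fix $R$ above a sufficiently large absolute constant, so that in particular $|J(1,0)-1|\le0.01$. The symbols $c$, $C$ and $\beta_0$ denote positive constants, which may change from line to line and never depend on the temperature or on the size of the layout.

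The coupling is negative along the diagonals, so we must first check that the nearest neighbors dominate. We call a pair of nearest neighbors a *bond*. A *region* is a finite connected set of cells with two properties:

- It has no holes: every closed path of bonds is a sum, modulo 2, of unit squares of the region.
- Any two of its cells that interact are joined within it by a straight or L-shaped lattice path.

A set $I$ *separates* a pair of cells if it contains exactly one of them, and $\partial I$ is the set of bonds that it separates. For any subset $I$ of a region,

$${\sum}'\,|J_{ij}|\le0.87\,|\partial I|,\tag{5}$$

where the sum runs over the separated pairs of the region other than bonds.

To prove this, route the weight $|J_{ij}|$ of each pair along one such path. For diagonal neighbors, divide it equally between the two paths when both are available. The path of a separated pair contains a bond of $\partial I$, so it suffices to bound the weight carried by one bond, which we take horizontal. For $R\to\infty$ there are four contributions.

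- Pairs on the same row give at most $\sum_{x\ge2}x^{-4}<0.083$.
- Diagonal neighbors give at most $|J(1,1)|$ from each of the two adjacent squares, in total less than $0.420$.
- Any other displacement $(\pm x,y)$ with $x,y\ge1$ gives at most $4x|J(x,y)|$. At $(2,1)$, $(2,2)$, $(3,1)$, $(3,2)$, $(3,3)$, the values of $|J|$ are below $0.00716$, $0.00657$, $0.00068$, $0.00142$, $0.00087$. The terms with $\max(x,y)\le3$ therefore add up to less than $0.189$.
- For the remaining terms we symmetrize $4x$ to $2(x+y)\le2\sqrt2\,r$ and use $|J|\le(19/16)r^{-5}$. The sum of $r^{-4}$ over $\max(x,y)=n$ is at most $2\int_0^n(n^2+y^2)^{-2}dy=(1/2+\pi/4)n^{-3}$. Summing over $n\ge4$ gives a contribution below $0.173$.

The total is below $0.865$, and finite $R$ changes it by $O(R^{-2})$. This proves Eq. (5).

Our first estimate is Peierls' argument [12] in the presence of long-range terms [13]. A bond is broken if its cells have opposite $\sigma$. Two bonds *touch* if they belong to a common unit square of the lattice, and a *contour* $\gamma$ is a connected component of the broken bonds under this relation. A contour has an even number of bonds on every square of the region. Since there are no holes, $\gamma=\partial I$, where $I$ and its complement are the two *sides* of $\gamma$. Conversely, any family of contours that do not touch fixes the configuration of the region up to a global sign. Each bond touches six others, so by the standard count of connected sets, at most $(6e)^n<e^{3n}$ contours of $n$ bonds contain a given bond.

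Let $I_\gamma$ be a side of $\gamma$ that contains no driver. Suppose that its couplings to cells outside the region satisfy

$$\sum_{i\in I_\gamma}\ \sum_{j\ \rm outside}|J_{ij}|\le0.01\,|\gamma|.\tag{6}$$

Reversing all cells of $I_\gamma$ erases $\gamma$ and leaves the other contours unchanged. It lowers the energy by at least $2(0.99-0.87-0.01)|\gamma|=0.22|\gamma|$. Since this operation is one-to-one,

$$P(\gamma\text{ is present})\le z_\gamma\equiv e^{-\beta|\gamma|/5}.\tag{7}$$

We write $q=e^{3-\beta/5}$.

Our second estimate is Dobrushin's comparison [14]. Take two finite systems in which some variables have been identified with each other. Repeatedly choose a variable at random and resample it from its conditional distribution. Identified variables are resampled together, so as to agree with the largest possible probability. If the dynamics of each system is irreducible, a stationary state of the joint dynamics has the two equilibrium distributions as its marginals. By stationarity, the probability $\nu$ that an identified variable differs between the two systems is

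$$\nu=\big\langle\text{total variation distance between its two conditional distributions}\big\rangle.\tag{8}$$

## III. Thermal behavior of wires

Consider first a strip with $W$ rows and $L+1$ columns, with the driver and the output at the two ends of the bottom row. If the output is wrong, some contour separates it from the driver, and this contour has a bond on the bottom row.

If the contour has $n<W$ bonds, it misses one of the rows. It must still cut the path that goes up the first column, along that row, and down the last column. It therefore reaches the first or the last column, and its bond on the bottom row is one of the $2n$ closest to the ends. If $n\ge W$, we allow all $L$ bonds of the bottom row. For $q<1$, Eq. (7) gives

$$1-P_{\rm clo}\le\sum_{n\ge1}2nq^n+L\sum_{n\ge W}q^n=\frac{2q}{(1-q)^2}+\frac{Lq^W}{1-q}.\tag{9}$$

This is below any prescribed value when $\beta\ge C\max(1,\ln L/W)$. Taking $W=\lfloor w\rfloor$ proves the first inequality in Eq. (1).

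We now show that no layout does better. The cells may have arbitrary positions and orientations, with centers at least a unit distance apart. They carry neither charge nor dipole moment, so $|J_{ij}|\le Cr_{ij}^{-5}$. Let $r_i$ be the distance of cell $i$ from the driver.

Suppose first that $\beta\le c$. We compare the two states of the driver, for which $\nu=1$. For every other cell, Eq. (8) gives $\nu_i\le\beta\sum_j|J_{ij}|\nu_j$. Since $1+r_i\le(1+r_{ij})(1+r_j)$, for small $c$ we have

$$(1+r_i)\nu_i\le\tfrac12\max_j(1+r_j)\nu_j.$$

The maximum is thus attained at the driver, where it equals 1. By the symmetry $\sigma\to-\sigma$, it follows that $|2P_{\rm clo}-1|\le\nu_{\rm out}\le1/L$.

Suppose next that $\beta w\le c\ln L$. Let $\Phi(b)$ be the sum of $|J_{ij}|$ over the pairs with $r_i\le b<r_j$. Then

$$\int_0^L\Phi(b)\,db\le\sum_{i<j}|J_{ij}|\,r_{ij}\le C_1wL.$$

Hence $\Phi\le2C_1w$ on at least half of the interval. We can choose in this set $n\ge\sqrt L/2$ radii spaced by at least $\sqrt L$.

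Discard the couplings with $r_{ij}\ge\sqrt L$. Their total is at most $CwL^{-1/2}$, so probabilities change by at most $CL^{-1/2}\ln L$. Each remaining pair straddles at most one of the $n$ circles.

Starting from any configuration, let $s_l=-1$ or $+1$ indicate whether or not we reverse all cells outside the $l$th circle. The resulting energy is a constant minus $\sum_lh_ls_l$, with $|h_l|\le2C_1w$, and the output is multiplied by $\prod_ls_l$. Averaging over the $s_l$ first, we find

$$|\langle\sigma_{\rm out}\rangle|\le\tanh^n(2C_1\beta w)\le\exp\left(-ne^{-4C_1\beta w}\right)\le e^{-L^{1/4}/2},$$

provided that $c\le1/(16C_1)$.

Together, the two cases show that every layout has

$$|2P_{\rm clo}-1|\le CL^{-1/2}\ln L\qquad\text{if}\quad\beta\le c\max(1,\ln L/w).$$

This completes the proof of Eq. (1). For $w=1$ we recover the logarithmic law of Ref. [3]. A temperature independent of length requires on the order of $L\ln L$ cells, and that number is sufficient.

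## IV. Circuit layout

We start from a circuit of NAND gates and inverters drawn on a square grid, and let $A\ge2$ be the number of grid points used. Wires may branch and cross, but the drawing must have no directed cycle when crossings are counted as vertices. Placing $m$ gates and inputs in logical order along a diagonal, with wires running rightward and then upward, gives $A=O(m^2)$.

We replace each crossing with a planar network of three XOR gates, each made of four NAND gates [16]. We also insert two inverters in every wire segment, so that each signal has bounded extent and bounded fan-out.

Following the usual encoding of logic in Ising ground states [7,8], we assign a variable $S_v=\pm1$ to each signal, with $+1$ meaning true. We build a planar multigraph in which every edge $uv$ contributes the same energy $S_uS_v$.

An inverter is a single edge. A NAND gate with inputs $S_1,S_2$ and output $S_3$ has one edge $12$, two edges $13$ and two edges $23$. It also has four pendant vertices fixed at $-1$, one attached to each input and two to the output. Its energy is

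$$S_1S_2+2S_3(S_1+S_2)-(S_1+S_2+2S_3)=\tfrac12(S_1+S_2+2S_3-1)^2-\tfrac72.$$

This equals $-3$ on each of the four correct rows of the truth table, and is at least $1$ otherwise. Let $S^*$ be the correct assignment for the given inputs. Any $S$ with the same inputs and constants satisfies

$$\sum_{uv}S_uS_v-\sum_{uv}S^*_uS^*_v\ge2\times(\text{number of gates violated by }S).\tag{10}$$

Each point of the original grid now carries one of finitely many planar patterns. After refining the grid by a constant factor, we can therefore draw the vertices as disjoint grid trees of bounded size. Each edge of the multigraph is drawn as a single grid edge between two trees, which we call a *link*.

The physical layout is a thickened copy of this drawing, with parameters

$$W=\lceil C_*\ln A\rceil,\qquad\rho=\lceil C_*WA^{1/3}\rceil,\qquad D=30W\rho.\tag{11}$$

The large constant $C_*$ is chosen last. Grid points become $W\times W$ blocks of cells, spaced by $D$. Tree edges and links become strips of width $W$ joining these blocks.

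In the middle of each link we make a slanted cut. In coordinates centered there, the strip is $1\le y\le W$, and we remove the cells with $0<x+y<g$, where $g$ is a constant fixed below. Vertical links are treated in the same way after a rotation by $90^\circ$, which leaves Eq. (4) unchanged. All cuts thus have congruent surroundings out to a distance $D/3$.

The cuts divide the layout into connected pieces $\Lambda_v$, one for each vertex. If $v$ is an input or a constant, one column of $W$ cells in a block of $\Lambda_v$ is made of drivers. If $v$ is an output, any undriven cell of $\Lambda_v$ serves as the output cell. The number of cells is

$$N\le CADW\le CA^{4/3}\ln^3A.$$

Let $H'$ be obtained from $H$ by dropping the couplings of range larger than $\rho$. A disk of radius $r$ contains at most $C(Wr+Wr^2/D)$ cells, so

$$|H-H'|\le CNW\rho^{-4}\le CAW^3\rho^{-3}\le0.01\tag{12}$$

for large $C_*$. The probability of any event under $H$ is then at most $e^{0.02\beta}$ times its probability under $H'$. We work with $H'$ until the end of Sec. V.

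Under $H'$, different pieces interact only across the cuts, and each $\Lambda_v$ is a region. Indeed, it is a thickened tree and has no holes. Two of its cells within distance $\rho$ lie in one strip, or in two arms of one block, and are joined by a straight or L-shaped path. At a slanted end such as $x+y\le0$, at least one of the two L-shaped paths stays inside.

A contour of $n$ bonds fits in a square of side $n$. On scales below $W/2$, a region looks like the plane, a half-plane, or a wedge of opening $45^\circ$, $90^\circ$, $135^\circ$ or $270^\circ$. In each case paths can be led around the square, except to a tip of diameter $O(n)$ that the square may cut off. There is therefore a constant $c_1$ such that a contour with $n\le c_1W$ has one side of diameter at most $Cn<W/4$.

We call such contours *short*, and take $I_\gamma$ to be the small side, the *interior*. The drivers of a region all lie on one side of any contour and span a full column, so the interior contains none. For the other contours, called *long*, $I_\gamma$ is any side without drivers.

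We now choose $g$, using constants that do not depend on it. A cell at distance $l$ from the opposite side of a cut has couplings across the cut totaling at most $Cl^{-3}$. Each row of the strip therefore contributes at most $C/g^2$. The interior of a short contour meets at most $C|\gamma|$ rows. A whole region has a bounded number of cuts and contributes at most $CW/g^2$. Hence Eq. (6) holds for all contours, short and long, if $g$ is large.

The cut also acts as an inverter. Let $K_0$ be the sum of $-J_{ij}$ over the pairs across it. Counting the pairs with a given displacement gives

$$K_0=-\sum_{x+y\ge g,\ r\le\rho}(x+y-g+1)\,\max(W-|y|,0)\,J(x,y).$$

Along the line $x+y=l$, put $x=l(1+u)/2$ in Eq. (4) and replace the sum with an integral:

$$-\sum_{x+y=l}J=\frac{2^{7/2}}{l^4}\int_{-\infty}^{\infty}\frac{\frac{35}{64}(1-u^2)^2-\frac14(1+u^2)^2}{(1+u^2)^{9/2}}\,du+O(l^{-5})=\frac1{\sqrt2\,l^4}+O(l^{-5}).$$

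Replacing $\max(W-|y|,0)$ with $W$ changes $K_0$ by $O(1/g)$, and removing the restriction $r\le\rho$ changes it by $O(W/\rho^2)$. Thus

$$K_0=W\left[\frac1{6\sqrt2\,g^2}+O(g^{-3})+O(\rho^{-2})\right]+O(1/g)\ge\frac{W}{10g^2},\tag{13}$$

if first $g$ and then $C_*$ are taken large. From now on $g$ is fixed.

## V. Thermal behavior of circuits

By Eq. (7), for $\beta\ge\beta_0$ and large $C_*$,

$$P(\text{some contour is long})\le2N\sum_{n>c_1W}q^n\le e^{-\beta}.\tag{14}$$

A configuration without long contours is described uniquely by its family $\omega$ of short contours and by one sign $S_v$ for each region. Explicitly, $\sigma_i=S_v\tau_i$ in $\Lambda_v$, where $\tau_i=-1$ if cell $i$ lies in an odd number of interiors and $\tau_i=1$ otherwise. In a driven region, $S_v$ is the state of the drivers. The energy is

$$H'=H_{\rm in}(\omega)+\sum_\alpha s_\alpha U_\alpha(\omega),\qquad U_\alpha=-\sum_{ij\text{ across }\alpha}J_{ij}\tau_i\tau_j.\tag{15}$$

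Here $H_{\rm in}$ collects the terms internal to the regions, and $s_\alpha=S_uS_v$ for the link $\alpha$ between $u$ and $v$. We define $e^{-\beta F(s)}$ as the sum of $e^{-\beta H'}$ over $\omega$, and we let the $s_\alpha$ vary independently in $[-1,1]$. Then $\partial F/\partial s_\alpha=\langle U_\alpha\rangle_s$.

Equation (7) still holds for these intermediate values, since Eq. (6) involves only absolute values. A contour of $n$ bonds with a given cell in its interior has a bond within distance $Cn$ of that cell. The sum of $|\gamma|z_\gamma$ over the short contours that contain a given bond, or enclose a given cell, is therefore at most

$$\theta=C\sum_{n\ge1}n^3q^n\le e^{-\beta/6}\qquad(\beta\ge\beta_0).\tag{16}$$

The main step is to show that $\langle U_\alpha\rangle_s$ depends, up to a very small error, only on $s_\alpha$. Fix a reference link, and let $\varphi(\lambda)$ be the average of its $U$ when its own parameter is $\lambda$ and all other parameters vanish. We compare this reference system, at $\lambda=s_\alpha$, with the system with parameters $s$, identifying the congruent surroundings of the two cuts.

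As in Ref. [15], we take the contours themselves as variables, each being present or absent. Their dynamics is irreducible, because every contour can be erased. Given all the others, $\gamma$ is present with probability zero if it touches one of them. Otherwise it is present with probability $1/(1+e^{\beta\Delta_\gamma})$, where $\Delta_\gamma\ge|\gamma|/5$ is the energy needed to create it.

If $\gamma$ is allowed in only one system, it touches a contour on which the systems differ, and the two probabilities differ by at most $z_\gamma$. If it is allowed in both, they differ by at most $\beta z_\gamma$ times the difference between the two values of $\Delta_\gamma$. A pair $ij$ contributes to this difference only if it is separated both by $I_\gamma$ and by the interior of a contour on which the systems differ. Its contribution is at most $4|J_{ij}|$. Equation (8) gives

$$\nu_\gamma\le z_\gamma\sum_{\gamma'}\nu_{\gamma'}\Big[\mathbf 1(\gamma\text{ touches }\gamma')+4\beta\sum_{ij\text{ separated by }I_\gamma\text{ and }I_{\gamma'}}|J_{ij}|\Big].\tag{17}$$

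We multiply by $|\gamma|$ and sum over $\gamma$. At most $7|\gamma'|$ bonds belong to or touch $\gamma'$. For a fixed pair, the contours that separate it have $\sum|\gamma|z_\gamma\le2\theta$. By Eqs. (5) and (6), the pairs separated by $I_{\gamma'}$ have $\sum|J_{ij}|\le1.89|\gamma'|$. The coefficient of $\nu_{\gamma'}$ is therefore at most

$$(7+16\beta)\,\theta\,|\gamma'|\le|\gamma'|/4\qquad(\beta\ge\beta_0).\tag{18}$$

Let $B_n$ be the disk of radius $3n\rho$ around the cut. Let $M_n$ be the sum of $|\gamma|\nu_\gamma$ over the contours whose interior meets $B_n$. The bracket in Eq. (17) vanishes unless the two interiors are within $\rho$ of each other. For $n\le W$, all contours involved lie in the identified surroundings, and Eq. (18) yields

$$M_n\le\tfrac12M_{n+1}.\tag{19}$$

The contours of one configuration are disjoint, so $M_{W+1}\le CDW$, and hence $M_1\le CDW2^{-W}$. The two values of $U$ coincide unless the systems differ on a contour counted in $M_1$, and $|U|\le CW^2$. It follows that

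$$|\langle U_\alpha\rangle_s-\varphi(s_\alpha)|\le CDW^32^{-W},\tag{20}$$

uniformly in $s$, in $\alpha$ and in $\beta\ge\beta_0$.

We now switch on the $O(A)$ links one at a time and integrate Eq. (20). The accumulated error is at most $CADW^32^{-W}$, which is below $0.01$ for large $C_*$. At the physical values $s_\alpha=\pm1$ we obtain

$$\Big|F-F_0-K\sum_{uv}S_uS_v\Big|\le0.01,\qquad K=\frac12\int_{-1}^1\varphi(\lambda)\,d\lambda,\tag{21}$$

where $F_0$ does not depend on $S$.

The coupling $K$ depends on the temperature, but it is the same for all links, which is all that Eq. (10) requires. To bound it, note that Eq. (16) gives $\langle\tau_i\tau_j\rangle\ge1-4\theta$. With Eq. (13), this implies

$$K\ge K_0-C\theta W\ge W/(20g^2)\qquad(\beta\ge\beta_0).$$

Since the circuit is acyclic, an assignment $S$ is determined by the set of gates that it violates. Equations (10) and (21) then give

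$$P(S\ne S^*\mid\text{no long contour})\le e^{0.02\beta}\left[(1+e^{-2\beta K})^{CA}-1\right]\le e^{-\beta}\tag{22}$$

for large $C_*$.

An output cell can be wrong only if there is a long contour, if $S\ne S^*$, or if the cell lies inside a short contour. Adding Eqs. (14), (22) and (16), and restoring the full interaction through Eq. (12), we find

$$1-P_{\rm clo}\le e^{0.02\beta}\left(2e^{-\beta}+e^{-\beta/6}\right)\le e^{-\beta/10}\qquad(\beta\ge\beta_0).$$

This is Eq. (2), with $kT_0=J_0/\beta_0$. The positions of the cells depend neither on the input nor on the temperature.

## VI. Six-state cells

We now restore the $X$ states. By Eq. (3), a cell is described by its sign $\sigma_i$ and by a *type* $t_i$, which selects one of the three patterns. Drivers have the logic type. The energy is

$$E=\Delta_Xn_X-\sum_{i<j}J_{ij}^{t_it_j}\sigma_i\sigma_j,\qquad\Delta_X=\left(1-\frac1{\sqrt2}\right)\frac{R^5}{3},$$

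where $n_X$ is the number of cells in $X$ states. The dipole terms give $|J_{ij}^{t_it_j}|\le C_0R^2r_{ij}^{-3}$, with $C_0$ an absolute constant.

For large $R$, the interaction with all other cells can change the cost of an $X$ state by at most $\Delta_X/2$. Given all signs and all other types, a cell is therefore in an $X$ state with probability at most $\zeta=2e^{-\beta\Delta_X/2}\le e^{-\beta}$. This remains true if couplings are multiplied by factors in $[-1,1]$. We assume that

$$\ln(2W)\le e^{\beta\Delta_X/4}.\tag{23}$$

Then $\beta\zeta\ln(2W)$ is as small as we wish for $\beta\ge\beta_0$.

For circuits we now take $\rho=\lceil C_*AW^3\rceil$ in Eq. (11). The truncation error becomes $CNW\rho^{-2}\le CAW^3/\rho\le0.01$, and $N=O(A^2\ln^5A)$. Strips need no truncation.

Contours are defined from the signs as before. In the routing of Sec. II, a bond carries at most $Cr^2\min(r,W)$ pairs at distance between $r$ and $2r$, because one of the two cells must be in line with the bond. Across a cut, each row contributes at most $C\ln(2W)$ to $\sum r_{ij}^{-3}$. Summing over dyadic $r$, and over rows as in Sec. IV, gives

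$$\sum_{ij\text{ separated by }I_\gamma}r_{ij}^{-3}\le C|\gamma|\ln(2W).\tag{24}$$

Let $e^{-\beta H_{\rm eff}(\sigma)}$ be the sum of $e^{-\beta E}$ over the types. Multiply the couplings separated by $I_\gamma$ by a factor $\lambda$, which goes from $-1$ to $1$. The cost in $H_{\rm eff}$ of creating $\gamma$ is then

$$\Delta_\gamma=-\int_{-1}^1d\lambda\sum_{ij\text{ separated by }I_\gamma}\sigma_i\sigma_j\,\langle J_{ij}^{t_it_j}\rangle_\lambda,\tag{25}$$

where $\sigma$ contains $\gamma$ and the average is over types. Each average differs from $J_{ij}$ by at most $C\zeta r_{ij}^{-3}$. By Eqs. (23) and (24), $\Delta_\gamma$ differs from its two-state value by at most $0.02|\gamma|$, so it is still at least $|\gamma|/5$.

Equations (7), (9), (14) and (16) therefore hold for the signs. This settles the case of wires, with an extra error $\zeta$ for the type of the output cell.

For circuits, we include the sum over types in $F$ and use the couplings $J_{ij}^{t_it_j}$ in $U_\alpha$. We need Eq. (20) again. Fix the contours of the two systems being compared. Let $\chi_{ij}=1$ if the pair $ij$ is separated by the interior of some contour on which they differ, and $\chi_{ij}=0$ otherwise.

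Changing the local energies of a cell by at most $h$ changes the conditional distribution of its type by at most $C\beta\zeta h$. Equation (8), applied to the types, bounds the probability of a mismatch at cell $i$ by the solution $\delta_i$ of

$$\delta_i=C\beta\zeta\sum_{j:\ r_{ij}\le\rho}r_{ij}^{-3}\,(\delta_j+\chi_{ij})\quad\text{in }B_W,\qquad\delta_i=1\quad\text{elsewhere}.\tag{26}$$

The row sums of this linear system are below $1/2$, so its solution is unique, lies in $[0,1]$, and dominates the mismatch probabilities. The same bound holds for every $\lambda$ in Eq. (25). The two values of $\Delta_\gamma$ thus differ by at most

$$\sum_{ij\text{ separated by }I_\gamma}\left[4\left(|J_{ij}|+C\zeta r_{ij}^{-3}\right)\chi_{ij}+Cr_{ij}^{-3}(\delta_i+\delta_j)\right].\tag{27}$$

We now couple the contours using $H_{\rm eff}$, with Eq. (27) in the derivation of Eq. (17). Let $\bar\delta_i$ be the average of $\delta_i$ in this coupling, and add $\sum_{i\in B_n}\bar\delta_i$ to $M_n$. The average of $\chi_{ij}$ is at most the sum of $\nu_{\gamma'}$ over the contours that separate $ij$.

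Summing the inequalities for contours and for cells, and using Eq. (24), we find that the coefficient of $\nu_{\gamma'}$ is at most

$$\left[(7+16\beta)\theta+C\beta\zeta\ln(2W)\right]|\gamma'|,$$

while that of $\bar\delta_j$ is at most $C\beta(\theta+\zeta)$. For $\beta\ge\beta_0$ these are below $|\gamma'|/2$ and $1/2$, respectively. Hence Eq. (19) holds.

We still have $M_{W+1}\le CDW$ and $|U|\le CW^2$, so Eqs. (20) and (21) follow. The $X$ states lower the bound on $K$ by at most $C\zeta W\ln(2W)$, which leaves $K\ge W/(20g^2)$. Equation (22) is unchanged, and the extra error $\zeta\le e^{-\beta}$ is absorbed in Eq. (2).

In physical units, six-state circuits therefore satisfy Eq. (2) whenever

$$kT\le\min\left\{kT_0,\ \frac{(1-1/\sqrt2)\,e^2}{16\pi\epsilon_0\epsilon_r\,a\,\ln\ln(2W)}\right\},\qquad W=O(\ln A),$$

for a suitable size-independent $T_0$. By Eq. (9), the same holds for strips with $W=\lceil\ln L\rceil$. This proves result (iii).

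## VII. Conclusions

The logarithmic decrease of the operating temperature found in Ref. [3] can be removed by the choice of layout, with the same cells and the same Coulomb interaction. For two-state wires, Eq. (1) gives the best trade-off between temperature and number of cells up to constant factors. For two-state circuits, a single temperature serves for all Boolean functions at polynomial cost. The cancellation behind this result needs no tuning to the temperature, since it follows from the congruence of the junctions.

For six-state cells a triple logarithm remains, because we have bounded the dipolar couplings in absolute value. We do not know whether it is necessary, and the upper bound in Eq. (1) has been proved only for two-state cells. We have not optimized the constants or the exponent $4/3$.

Finally, our results concern the equilibrium of identical cells in exact positions. The time needed to reach equilibrium and the tolerance to fabrication errors remain to be determined.
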